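\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\dep}{depth}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\D}{\mathcal{D}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of the Characterization of Completions of\\ Noncatenary Local Domains and UFDs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avery, Booms, Kostolansky, Loepp, and Semendinger determined which complete local rings are completions of noncatenary local domains, and which are completions of noncatenary local unique factorization domains. We give short proofs of both theorems, in full generality, from textbook commutative algebra. The existence theorems of Lech, Heitmann, and Charters and Loepp are not assumed. We obtain the required rings directly, by intersecting the complete ring with a subfield of its total quotient ring.
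\end{abstract}

\section{Introduction}

A ring is \textit{catenary} when the length of a saturated chain of prime ideals depends only on the two ends of the chain. The first noncatenary local domains were found by Nagata \cite{nagata} in 1956. Ogoma \cite{ogoma} gave a normal example in 1980, and Heitmann \cite{heitmann93} gave a unique factorization domain (UFD) in 1993. In 2017, Avery, Booms, Kostolansky, Loepp, and Semendinger \cite[Theorems 2.10 and 3.7]{avery} described all completions of noncatenary local domains and of noncatenary local UFDs. Their proof for domains rests on a construction of Charters and Loepp \cite{charters}. For UFDs, they build one of Heitmann's ``N-subrings'' containing generators of a chosen prime ideal, and then rerun the proof of \cite[Theorem 8]{heitmann93} from that subring. The later refinements in \cite{semendinger,bonat,dugan} also rely on N-subrings and on Heitmann's construction.

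We reprove the two characterizations, as Theorems \ref{domain} and \ref{ufd}, without quoting any construction. From \cite{avery} we keep the way noncatenarity is detected: one finds a prime ideal $Q$ of the completion $T$ that is generated by elements of the subring $A$ and has $\height Q+\dim(T/Q)<\dim T$. The simplification comes from making $A$ very large. Let $k=1$ for domains and $k=2$ for UFDs. We arrange that $A$ maps onto $T/J$ for every ideal $J$ of grade at least $k$; for $k=1$ this device is found in \cite{charters}. By Nakayama's Lemma all these ideals are then generated by elements of $A$, so there is no need to adjoin generators of $Q$. It also becomes easy to see that $A$ is Noetherian. The usual criterion \cite[Proposition 1]{heitmann94} asks for $IT\cap A=I$ for every finitely generated ideal $I$, whereas we need this only for ideals with at most $k$ generators. For one generator it is automatic, because $A$ will be the intersection of $T$ with a field. For two generators it takes a single adjunction lemma, in which N-subrings are replaced by a condition on fields that plainly passes to unions. Finally, two short lemmas take the place of the five lemmas on chains in \cite[Lemmas 2.6--2.9 and 3.5]{avery}.

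Local rings are understood to be Noetherian. Throughout, $(T,M)$ is a complete local ring and $K$ is its total quotient ring. A \textit{regular} element is a non-zero-divisor, and ``no integer of $T$ is a zero divisor'' means that the nonzero elements of the prime subring are regular. The \textit{grade} of a proper ideal of $T$ is the greatest length of a regular sequence in it. It depends only on the radical, and the grade of $M$ is $\dep T$. A \textit{maximal chain} in a local domain $A$ is a saturated chain of prime ideals from $(0)$ to the maximal ideal. Thus $A$ is noncatenary exactly when it has a maximal chain of length less than $\dim A$.

\section{Completions of Noncatenary Local Domains}

\subsection{Background}

Besides the basic properties of dimension and depth, we use the following facts from \cite[\S 8 and Theorems 9.5, 15.1, and 29.4]{matsumura}. In the first two, $A$ is a local ring with completion $T$.
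\begin{enumerate}
\item[(F1)] $T$ is faithfully flat over $A$, so regular elements and regular sequences of $A$ stay regular in $T$. For each proper ideal $I$ of $A$, the completion of $A/I$ is $T/IT$, and these two rings have the same dimension.
\item[(F2)] If $\q\in\Spec A$ and $Q$ is a minimal prime of $\q T$, then $\height Q=\height\q$.
\item[(F3)] $T$ is catenary, so $\dim(T/P)=\height(Q/P)+\dim(T/Q)$ for all primes $P\subseteq Q$ of $T$.
\end{enumerate}

Put $\kappa=|T/M|^{\aleph_0}$, an uncountable cardinal. Since $T$ embeds in $\prod_j T/M^j$, it has at most $\kappa$ elements, and hence at most $\kappa$ ideals. The next lemma is a form of Heitmann's coset avoidance \cite[Lemmas 2 and 3]{heitmann93}. For related versions, see \cite[Lemma 2.4]{charters}, \cite[Section 3]{barrett}, and \cite[Proposition 2.3]{baron}.

\begin{lemma}\label{avoid}
An ideal $J\subseteq M$ is not covered by fewer than $\kappa$ cosets $t_i+P_i$, where the $P_i$ are prime ideals of $T$ that do not contain $J$.
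\end{lemma}

\begin{proof}
We induct on the number of generators of $J$. If $J=(0)$, there are no such cosets. Otherwise write $J=J'+zT$, where $J'$ has fewer generators. If $z\in P_i$, then $J'\not\subseteq P_i$, so by induction some $w\in J'$ avoids all the cosets with $z\in P_i$. These cosets are also avoided by each of the elements
\[
w+c_1z+c_2z^2+\cdots\in w+zT\subseteq J,
\]
where the $c_j$ run through a fixed set of representatives for $T/M$. If two sequences $(c_j)$ first differ at the index $j$, the corresponding elements differ by a unit times $z^j$. Hence a coset with $z\notin P_i$ rules out at most one of the $\kappa$ sequences, and some sequence is left.
\end{proof}

Let $R$ be a subring of $T$ and let $P\in\Spec T$. We say that $x\in T$ is \textit{transcendental over $R$ modulo $P$} if $g(x)\notin P$ for every polynomial $g$ over $R$ that has a coefficient outside $P$. A nonzero polynomial has finitely many roots in the domain $T/P$, so the elements without this property make up at most $\max(|R|,\aleph_0)$ cosets of $P$.

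\begin{defn}
A subring $A$ of $T$ is \textit{$k$-dense} if $A+J=T$ for every proper ideal $J$ of $T$ of grade at least $k$. An ideal $I$ of $A$ is \textit{full} if the natural map $A/I\to T/IT$ is bijective.
\end{defn}

If $I$ is full, then $A/I$ is Noetherian and every ideal containing $I$ is full.

\begin{lemma}\label{extended}
If $A$ is $k$-dense, then $J=(J\cap A)T$ for every proper ideal $J$ of $T$ of grade at least $k$.
\end{lemma}

\begin{proof}
The ideal $MJ$ has the same radical as $J$, so $A+MJ=T$. Intersecting with $J$ gives $J=(J\cap A)+MJ$, and Nakayama's Lemma applies.
\end{proof}

Our rings will have the form $A=F\cap T$ for a subfield $F$ of $K$. Intersections of this kind go back to Akizuki and Nagata; see \cite{hrw}. The nonzero elements of $A$ are units of $K$, so they are regular in $T$. If $0\neq a\in A$, $z\in T$, and $az\in A$, then $z\in F\cap T$. Therefore
\begin{equation}\label{principal}
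aT\cap A=aA\qquad\text{for all }a\in A.
\end{equation}
In particular, the elements of $A$ outside $M$ are units of $A$, so $\m=M\cap A$ is the only maximal ideal of $A$.

\subsection{The Characterization}

We first construct the domain and then compare its maximal chains with the minimal primes of $T$. The following strengthening of Lech's theorem \cite{lech} is essentially a case of \cite[Lemma 2.8]{charters}. We prove it directly.

\begin{proposition}\label{makedomain}
If no integer of $T$ is a zero divisor and $\dep T\geq 1$, then $T$ is the completion of a $1$-dense local domain $A\subseteq T$.
\end{proposition}

\begin{proof}
List the cosets of all proper ideals of positive grade as $u_\alpha+J_\alpha$ for $\alpha<\kappa$, allowing repetitions. We choose $x_\alpha\in u_\alpha+J_\alpha$ recursively. Let $R_\alpha$ be the subring generated by the $x_\beta$ with $\beta<\alpha$, so that $|R_\alpha|\leq\max(|\alpha|,\aleph_0)<\kappa$. None of the finitely many $P\in\Ass T$ contains $J_\alpha$. By Lemma \ref{avoid}, we can therefore take $x_\alpha$ transcendental over $R_\alpha$ modulo every $P\in\Ass T$.

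For these $P$ we have $R_0\cap P=(0)$ by hypothesis, and then $R_\alpha\cap P=(0)$ for all $\alpha$ by induction. So $\bigcup_\alpha R_\alpha$ is a domain whose nonzero elements are regular in $T$, and its fraction field $F$ lies in $K$. The ring $A=F\cap T$ contains every $x_\alpha$, so it is $1$-dense.

For $0\neq a\in\m$, the map $A/aA\to T/aT$ is onto by density and injective by \eqref{principal}. Hence every nonzero ideal of $A$ is full and finitely generated. By Lemma \ref{extended} we have $\m T=M$. Thus $\m\neq(0)$ and $A/\m^j\cong T/M^j$ for all $j$, so $T$ is the completion of $A$.
\end{proof}

The next two lemmas serve for UFDs as well.

\begin{lemma}\label{down}
Let $1\leq k\leq\dep T$, and let $A\subseteq T$ be a $k$-dense local domain with completion $T$. If $P\in\Min T$ and $n=\dim(T/P)>k$, then $A$ has a maximal chain of length $n$.
\end{lemma}

\begin{proof}
Take $s\in M\setminus P$ lying in all the other minimal primes of $T$. Then $\dim T/(P+sT)=n-1\geq k$. For $i=1,\dots,k$, use ordinary prime avoidance to choose $x_i\in M$ outside the associated primes of $T/(x_1,\dots,x_{i-1})$ and outside the minimal primes of $P+(s,x_1,\dots,x_{i-1})$. None of these primes is $M$, because $i\leq\dep T$ and $i\leq n-1$. Then $x_1,\dots,x_k$ is a regular sequence, and
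\[
\dim T/\bigl(P+(s,x_1,\dots,x_k)\bigr)=n-k-1<n-k\leq\dim T/\bigl(P+(x_1,\dots,x_k)\bigr).
\]
So some prime $Q\supseteq P+(x_1,\dots,x_k)$ does not contain $s$. The only minimal prime inside $Q$ is $P$, whence $\height Q=\height(Q/P)$. Since $Q$ has grade at least $k$, Lemma \ref{extended} gives $Q=\q T$ for $\q=Q\cap A$. By (F1)--(F3),
\[
\height\q+\dim(A/\q)=\height(Q/P)+\dim(T/Q)=n.
\]
Now join a longest chain below $\q$ to a longest chain above $\q$.
\end{proof}

The lemma in the opposite direction is \cite[Lemma 2.9]{avery}, and it is also contained in a theorem of Ratliff and McAdam \cite{ratliff}. It has a short inductive proof.

\begin{lemma}\label{up}
If a local domain $A$ with completion $T$ has a maximal chain of length $n$, then $\dim(T/P)=n$ for some $P\in\Min T$.
\end{lemma}

\begin{proof}
If $n=0$, then $A=T$ is a field. Otherwise let $\q$ be the first nonzero prime in the chain, so $\height\q=1$. By induction on $n$, applied to $A/\q$, there is a minimal prime $Q$ of $\q T$ with $\dim(T/Q)=n-1$. By (F2), $\height Q=1$. Any minimal prime $P\subseteq Q$ of $T$ then has $\height(Q/P)=1$, and $\dim(T/P)=n$ by (F3).
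\end{proof}

\begin{theorem}[{\cite[Theorem 2.10]{avery}}]\label{domain}
For a complete local ring $(T,M)$, a noncatenary local domain with completion $T$ exists precisely when
\begin{enumerate}
\item[(i)] no integer of $T$ is a zero divisor,
\item[(ii)] $M\notin\Ass T$, and
\item[(iii)] $1<\dim(T/P)<\dim T$ for some $P\in\Min T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i)--(iii). Condition (ii) says that $\dep T\geq1$, so Proposition \ref{makedomain} gives a $1$-dense local domain $A$ with completion $T$. By Lemma \ref{down}, $A$ has a maximal chain of length $\dim(T/P)<\dim T=\dim A$, so it is noncatenary.

Conversely, let $A$ be a noncatenary local domain with completion $T$. It is not a field, and its nonzero elements are regular in $T$, so (i) and (ii) hold. Take a maximal chain of length $n<\dim A$. A maximal chain of length at most $1$ would contain every prime of $A$, so $n>1$. Lemma \ref{up} now gives (iii).
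\end{proof}

\section{Completions of Noncatenary Local UFDs}

\subsection{Background}

Let $\D=\{P\in\Spec T\mid \dep T_P\leq1\}$. This set contains $\Ass T$, and none of its members contains an ideal of grade at least $2$. If $b$ is regular and $P$ is a prime containing $b$, then $\dep(T_P/bT_P)=\dep T_P-1$. So the members of $\D$ containing $b$ are exactly the associated primes of $T/bT$, and there are finitely many of them.

Call two regular elements $a,b\in T$ \textit{coprime} if no member of $\D$ contains both. In that case $a$ lies in no associated prime of $T/bT$, so
\begin{equation}\label{euclid}
az\in bT\ \Longrightarrow\ z\in bT\qquad\text{for all }z\in T.
\end{equation}
In particular, two coprime elements of $M$ form a regular sequence.

\begin{defn}
A subfield $F$ of $K$ is \textit{factorial} if each nonzero element of $F$ is a quotient of two coprime elements of $F\cap T$.
\end{defn}

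This notion plays the part of the N-subrings of \cite{heitmann93}. Clearly the union of a chain of factorial subfields is factorial.

\begin{lemma}\label{factorial}
If $F$ is factorial, then $A=F\cap T$ is a UFD, and each irreducible element $p$ of $A$ is coprime to every $c\in A\setminus pA$.
\end{lemma}

\begin{proof}
By \eqref{principal}, $A$ inherits from $T$ the ascending chain condition on principal ideals, so every nonzero nonunit is a product of irreducibles. Given $p$ and $c$, write $c/p=c'/p'$ with $c',p'\in A$ coprime. By \eqref{euclid} and \eqref{principal}, $p=ep'$ for some $e\in A$, and then $c=ec'$. Since $c\notin pA$, the element $p'$ is not a unit. So $e$ is a unit, and $p$ and $c$ are coprime. If now $d\in A$ and $cd\in pA$, then $d\in pT\cap A=pA$. Thus every irreducible element is prime.
\end{proof}

\subsection{The Characterization}

Our aim is a factorial subfield $F$ such that coprime pairs generate full ideals of $F\cap T$. The following lemma supplies both the surjectivity and the injectivity that this requires. The substitution $(u,v)\mapsto(u+bt,\,v-at)$ and the transcendental choice of $t$ are Heitmann's \cite[Lemma 4]{heitmann93}; see also \cite[Lemma 11]{loepp}.

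\begin{lemma}\label{adjoin}
Let $F$ be a factorial subfield with $\lambda=\max(|F|,\aleph_0)<\kappa$, and let $R=F\cap T$. Suppose that $a,b\in R$ are coprime, that $u,v\in T$ satisfy $au+bv\in R$, and that $J$ is a proper ideal of $T$ of grade at least $2$. Then there are $t\in J$ and a factorial subfield $F'\supseteq F$ with $|F'|\leq\lambda$ that contains $u+bt$ and $v-at$.
\end{lemma}

\begin{proof}
The set
\[
C=\Ass T\cup\{P\in\D\mid P\cap R\neq(0)\}
\]
has at most $\lambda$ members, and none of them contains $J$. Put $x=u+bt$ and $y=v-at$, with $t$ to be chosen. For $P\in C$ with $b\notin P$, we require $x$ to be transcendental over $R$ modulo $P$. For $P\in C$ with $b\in P$, we have $a\notin P$, and we require the same of $y$ instead. Each requirement excludes the $t$ in at most $\lambda$ cosets of $P$, so by Lemma \ref{avoid} some $t\in J$ meets them all.

If $P\in\Ass T$, then $P\cap R=(0)$, and in particular $b\notin P$. Hence every nonzero polynomial over $R$ takes a regular value at $x$. Since $F$ is the fraction field of $R$, it follows that $F[x]$ is a polynomial ring whose fraction field $F'$ lies in $K$. Also $F[x]=F[y]$, because $ax+by=au+bv\in F$. It remains to show that $F'$ is factorial.

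\medskip
\noindent\textit{Claim. For $0\neq g\in F[x]$, the set $L=F^\times g\cap T$ has an element lying in no member of $C$.}
\medskip

First fix $P\in C$. Write $g$ as a polynomial over $F$ in $x$ if $b\notin P$, and in $y$ if $b\in P$. Each nonzero element of $F$ is a quotient of two elements of $R$ that are not both in $P$, so $R_{P\cap R}$ is a valuation ring of $F$. Divide the polynomial by a coefficient of least value, and then clear denominators with an element of $R\setminus P$. The new coefficients lie in $R$, and not all of them lie in $P$. By the choice of $t$, we have obtained an element $g_P\in L\setminus P$.

As $T$ is Noetherian, we can choose $g_0\in L$ so that $g_0T$ is maximal among the principal ideals generated by elements of $L$. For $P\in C$, write $g_P/g_0=c/d$ with $c,d\in R$ coprime. By \eqref{euclid}, $g_0/d$ lies in $T$, and hence in $L$. Maximality gives $(g_0/d)T=g_0T$, so $g_P=c(g_0/d)\in g_0T$. Therefore $g_0\notin P$, which proves the claim.

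Now write a nonzero element of $F'$ as a quotient of relatively prime polynomials in $F[x]$. Rescaling them by the claim puts it in the form $cg/(dh)$, where $c,d\in R$ are coprime, and $g,h\in F[x]\cap T$ are relatively prime in $F[x]$ and lie in no member of $C$. Clearing denominators in a B\'ezout identity gives a nonzero $r\in R\cap(gT+hT)$. Suppose that $P\in\D$ contains $cg$ and $dh$. If $P\in C$, then $c,d\in P$, which is impossible. If $P\notin C$, then $P\cap R=(0)$; so $g,h\in P$ and hence $r\in P$, which is impossible too. Thus $cg$ and $dh$ are coprime elements of $F'\cap T$.
\end{proof}

The next proposition is Heitmann's existence theorem \cite[Theorem 8]{heitmann93} with density added to the conclusion.

\begin{proposition}\label{makeufd}
If no integer of $T$ is a zero divisor and $\dep T\geq2$, then $T$ is the completion of a $2$-dense local UFD $A\subseteq T$.
\end{proposition}

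\begin{proof}
The prime subring of $T$ is a domain whose fraction field $F_0$ lies in $K$. This field is factorial, since each of its nonzero elements is a quotient of two integers that generate the unit ideal.

Consider all tuples $(a,b,u,v,J)$ in which $a,b\in T$ are coprime, $u,v\in T$, and $J$ is a proper ideal of grade at least $2$. There are at most $\kappa$ of them. Since $\kappa\cdot\kappa=\kappa$, we can list them by the ordinals $\alpha<\kappa$ so that each occurs $\kappa$ times, and hence at arbitrarily large indices. Define factorial subfields $F_\alpha$ with $|F_\alpha|\leq\max(|\alpha|,\aleph_0)$ as follows. If the tuple with index $\alpha$ has $a,b,au+bv\in F_\alpha$, obtain $F_{\alpha+1}$ from $F_\alpha$ by Lemma \ref{adjoin}. If not, let $F_{\alpha+1}=F_\alpha$. Take unions at limit ordinals.

The field $F=\bigcup_{\alpha<\kappa}F_\alpha$ is factorial, so $A=F\cap T$ is a UFD by Lemma \ref{factorial}. Any three elements of $A$ lie in some $F_\alpha$. So for every tuple with $a,b,au+bv\in A$, there is $t\in J$ with
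\[
u+bt\in A\qquad\text{and}\qquad v-at\in A.
\]
The tuples $(1,1,u,-u,J)$ show that $A$ is $2$-dense. The tuples $(a,b,u,v,M)$, together with the identity $au+bv=a(u+bt)+b(v-at)$, show that $(a,b)T\cap A=(a,b)A$ for coprime $a,b\in A$. If moreover $a,b\in\m$, then $(a,b)T$ has grade $2$, and these two facts say that $(a,b)A$ is full.

A nonzero prime ideal of $A$ contains an irreducible element $p$. Either it equals $pA$, or by Lemma \ref{factorial} it contains a full ideal $(p,c)A$. In both cases it is finitely generated. Hence $A$ is Noetherian, by Cohen's theorem that a ring with finitely generated prime ideals is Noetherian \cite[Theorem 3.4]{matsumura}.

By Lemma \ref{extended} we have $\m T=M$. Since $\dep T\geq 2$, the ideal $\m$ is not principal, so it contains a coprime pair $p,c$. For each $j\geq1$, the ideal $\m^j$ contains the full ideal $(p^j,c^j)A$, and is therefore full. Thus $A/\m^j\cong T/M^j$ for all $j$, and $T$ is the completion of $A$.
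\end{proof}

\begin{theorem}[{\cite[Theorem 3.7]{avery}}]\label{ufd}
For a complete local ring $(T,M)$, a noncatenary local UFD with completion $T$ exists precisely when
\begin{enumerate}
\item[(i)] no integer of $T$ is a zero divisor,
\item[(ii)] $\dep T>1$, and
\item[(iii)] $2<\dim(T/P)<\dim T$ for some $P\in\Min T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i)--(iii). By Lemma \ref{down}, the UFD $A$ of Proposition \ref{makeufd} has a maximal chain of length $\dim(T/P)<\dim A$, so it is noncatenary.

Conversely, let $(A,\m)$ be a noncatenary local UFD with completion $T$, and take a maximal chain of length $n<\dim A$. As in the proof of Theorem \ref{domain}, (i) holds and $n\geq2$. The first nonzero prime in the chain has height one, so it is a principal ideal $pA\neq\m$. For any $c\in\m\setminus pA$ the sequence $p,c$ is regular, and (ii) follows from (F1). If $n=2$, then $\dim(A/pA)=1$, so $\dim A\leq2$, a contradiction. Hence $n>2$, and Lemma \ref{up} gives (iii).
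\end{proof}

\section{Lengths of Maximal Chains in Local Domains and Local UFDs}

Neither construction refers to a particular minimal prime of $T$. As a result, one ring realizes all the lengths that its completion permits.

\begin{proposition}\label{lengths}
Let $k\in\{1,2\}$, and suppose that no integer of $T$ is a zero divisor and $\dep T\geq k$. In any local domain (if $k=1$) or local UFD (if $k=2$) with completion $T$, the length of each maximal chain belongs to
\[
\{\dim T\}\cup\{\dim(T/P)\mid P\in\Min T,\ \dim(T/P)>k\}.
\]
All these lengths occur in the ring of Proposition \ref{makedomain} (if $k=1$) or Proposition \ref{makeufd} (if $k=2$).
\end{proposition}

\begin{proof}
The proofs of Theorems \ref{domain} and \ref{ufd} show that a maximal chain of length less than $\dim T$ has length greater than $k$, so Lemma \ref{up} gives the first statement. The length $\dim T$ always occurs, and Lemma \ref{down} supplies the others.
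\end{proof}

\begin{example}
Let $k\in\{1,2\}$ and $k<m<n$. Following \cite{avery}, take
\[
T=\mathbb{Q}[[x,y_1,\dots,y_{n-m+1},z_1,\dots,z_{m-1}]]/(xy_1,\dots,xy_{n-m+1}).
\]
The $z_i$ form a regular sequence of length $m-1\geq k$, and the quotients by the two minimal primes have dimensions $n$ and $m$. Proposition \ref{lengths} gives a local domain, which is a UFD when $k=2$, whose maximal chains have exactly the lengths $m$ and $n$. This recovers \cite[Propositions 4.1 and 4.2]{avery}.
\end{example}

\end{document}
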